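\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\QS}{Q_{\Sigma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Err}{\mathrm{Err}}

\begin{document}

\title[Equilateral asymptotics of (1,3)-sign solitary waves]{A short proof of the equilateral asymptotics of (1,3)-sign solitary waves for the damped nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of
\begin{align*}
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-|u|^{p-1}u=0
\end{align*}
on $\R^d$, $2\leq d\leq5$, that approach a sum of one positive and three negative ground states. We give a short proof of Ishizuka's theorem that the negative solitons recede as the vertices of an equilateral triangle centered at the positive one. Two almost monotone quantities replace the case analysis of distances and angles. The proof includes the convergence of the central soliton at the rate $t^{-1}$, which the statement of the theorem requires.
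\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Let $\alpha>0$, $2\leq d\leq5$ and $p>2$, with $p<\frac{d+2}{d-2}$ if $d\geq3$. Put $f(u)=|u|^{p-1}u$. This paper concerns the damped nonlinear Klein-Gordon equation
\begin{align}\label{DNKG}\tag{DNKG}
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-f(u)=0,\qquad (t,x)\in[0,\infty)\times\R^d.
\end{align}
Solutions $\vec u=(u,\partial_tu)$ are continuous in time with values in $\mathcal H=H^1(\R^d)\times L^2(\R^d)$. The local theory is in \cite[Theorem 2.3]{BRS}. It includes the dissipation law
\begin{align}\label{dissipation}
\frac{d}{dt}E(\vec u)=-2\alpha\|\partial_tu\|_{L^2}^2,\qquad
E(\vec u)=\frac12\|\vec u\|_{\mathcal H}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}.
\end{align}

\subsection{Long-time asymptotics of multi-soliton solutions}
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $-\Delta Q+Q=f(Q)$; it is unique by \cite{K}. Translates of $\pm Q$ are called solitons. Feireisl \cite{F} showed that bounded global solutions split into stationary solutions along sequences of times, and C\^ote, Martel and Yuan \cite{CMY} gave a complete description for $d=1$.

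For $d\geq2$ one asks which arrangements of solitons can occur. Solitons of equal sign attract and solitons of opposite sign repel. Two solitons must have opposite signs and separate along a line \cite{CMYZ}, and three solitons become collinear \cite{I2}. C\^ote and Du \cite{CD} constructed symmetric examples, one of which is an expanding equilateral triangle around a soliton of the other sign. Ishizuka \cite{I3} showed that no other arrangement is possible with these signs.

\subsection{Main result}
We use the terminology of \cite{I3}.

\begin{definition}\label{def13}
A global solution $\vec u$ of \eqref{DNKG} is a \textit{$(1,3)$-sign solitary wave} if there are $z_0,\dots,z_3:[0,\infty)\to\R^d$ such that, as $t\to\infty$, $|z_j(t)-z_k(t)|\to\infty$ for $j\neq k$ and
\begin{align*}
\Bigl\|u(t)-Q(\cdot-z_0(t))+\sum_{k=1}^3Q(\cdot-z_k(t))\Bigr\|_{H^1}+\|\partial_tu(t)\|_{L^2}\to0.
\end{align*}
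\end{definition}

\begin{definition}
An \textit{equilateral triple} consists of three unit vectors of $\R^d$ with sum zero.
\end{definition}

Our purpose is to give a simple proof of the following statement, which is \cite[Theorem 1.1]{I3}.

\begin{theorem}\label{main}
Let $\vec u$ be a $(1,3)$-sign solitary wave. There are a point $z_\infty\in\R^d$, an equilateral triple $\omega_1,\omega_2,\omega_3$ and functions $z_1,z_2,z_3:[0,\infty)\to\R^d$ such that, for all $t>2$,
\begin{align}\label{main1}
\Bigl\|u(t)-Q(\cdot-z_\infty)+\sum_{k=1}^3Q(\cdot-z_k(t))\Bigr\|_{H^1}+\|\partial_tu(t)\|_{L^2}\lesssim t^{-1}
\end{align}
and, for $k=1,2,3$,
\begin{align}\label{main2}
z_k(t)=z_\infty+\Bigl(\log t-\frac{d-1}2\log\log t+c_0\Bigr)\omega_k+O\Bigl(\frac{\log\log t}{\log t}\Bigr).
\end{align}
The constant $c_0$ depends only on $d$, $\alpha$ and $p$.
\end{theorem}

\begin{remark}\label{fixed}
In \eqref{main1} the positive soliton sits at the fixed point $z_\infty$. The argument of \cite{I3} gives \eqref{main1} with a moving center $z_0(t)$ in place of $z_\infty$, together with $|z_0(t)-z_\infty|\lesssim(\log t)^{-2}$ (Lemma 6.5 there). The restatement in \cite[Theorem 1.1(3)]{I4} also has a moving center. To obtain \eqref{main1} itself one needs $|z_0(t)-z_\infty|\lesssim t^{-1}$. We prove this bound.
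\end{remark}

\subsection{Difficulties and ideas for the main result}
To leading order, the centers $z=(z_0,\dots,z_3)$ follow the gradient flow of an interaction energy $V$ made of three repulsive and three attractive terms. The proof in \cite{I3} first eliminates the attractive terms through three successive bootstrap arguments. It then derives and analyzes a nonlinear system for the three angles, and improves the rates in several further stages. We avoid these steps as follows.

\begin{enumerate}
\item The forces among four distant solitons cannot cancel. This gives $V\sim t^{-1}$ at once.
\item In the variable $y=z/\log t$, the quantity $\frac12|y|^2+tV/\log t$ is almost decreasing. Hence each limit point of $y$ satisfies a system of balance equations.
\item A maximum principle and two scalar products show that the centered equilateral triangle is the only solution of that system. The attractive terms are allowed to be present here, so they need no separate treatment.
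\item Near the triangle, the asymmetry of the lengths is stable and that of the directions is unstable. One indefinite quadratic form shows that both are $O(t^{-1})$.
\end{enumerate}

The last step needs the equation of the centers up to $O(t^{-2})$, and the two-body approximation is not that accurate. We therefore keep the exact force. Its correction terms are never computed: we use only their size and their symmetry.

\subsection{Previous results}
The closest work, apart from \cite{I3}, is Ishizuka's classification of $(2,2)$-sign solutions \cite{I4}. There, balance equations for limit shapes are derived from an almost monotone normalized moment of inertia, after the like-signed interactions have been shown to be of lower order. Step (2) is a version of that argument. We normalize by $\log t$, which turns it into an energy identity in self-similar variables in the manner of Giga and Kohn \cite{GK}. The same mechanism underlies the monotonicity of the normalized margin for gradient flows of exponential losses, due to Lyu and Li \cite{LL}.

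In \cite{I5}, the argument of \cite{I4} is combined with a lower bound for the gradient of the interaction energy to exclude $(1,k)$-sign solutions for $k\geq6$ and $d=2$. Step (1) is an elementary four-point counterpart of that bound. In step (3) we rewrite the balance equations as is customary for central configurations in celestial mechanics, and step (4) is an instance of the classical cone method. To our knowledge, the proofs of steps (3) and (4) for this problem, and the rate in Remark \ref{fixed}, are new.

The modulation and energy method of Section \ref{sec:pre} goes back to \cite{CMYZ,CMY}, and the orthogonality condition is that of \cite{I2}. The remainder bound in Proposition \ref{reduction} is proved in \cite[Lemma 3.11]{I2} under a repulsivity assumption, and without it for $d=2$ in \cite[Lemma 2.1]{I5}. We include a direct proof. The only results that we quote are \eqref{dissipation} and the facts about $Q$ in Subsection \ref{sec:Q}.

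\subsection{Notation}
We write $X\lesssim Y$ for $X\leq CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. The positive constants $c,C$ may change from line to line and may depend on the solution. The $L^2$ scalar product is $\langle\cdot,\cdot\rangle$. Estimates along a solution are meant for large $t$. We put $s=\log t$. For functions of time, a dot denotes $d/dt$ and a prime denotes $d/ds=t\,d/dt$.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic properties of the ground state}\label{sec:Q}
The function $Q(x)=q(|x|)$ is smooth. Both $q$ and $-q'$ are of the form $c_qr^{-\frac{d-1}2}e^{-r}(1+O(r^{-1}))$ as $r\to\infty$, with $c_q>0$; see \cite[Section 1]{CMYZ}. Thus $Q(x)\sim(1+|x|)^{-\frac{d-1}2}e^{-|x|}$. The equation for $q$ and the triangle inequality give
\begin{align}\label{Qbounds}
|\nabla Q|+|\nabla^2Q|\lesssim Q,\qquad Q(x)Q(x-a)\lesssim Q(a)\quad(x,a\in\R^d).
\end{align}

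The operator $\mathcal L=-\Delta+1-f'(Q)$ annihilates $\nabla Q$. It has an eigenvalue $-\nu^2<0$, whose eigenfunction $Y$ is smooth and decays exponentially with its derivatives. Moreover
\begin{align}\label{coer}
\langle\mathcal L\varphi,\varphi\rangle\geq c\|\varphi\|_{H^1}^2-C\bigl(\langle\varphi,Y\rangle^2+|\langle\varphi,\nabla Q\rangle|^2\bigr)\qquad(\varphi\in H^1).
\end{align}
See \cite[Lemma 1]{CM} or \cite[Lemma 2.1]{CD}.

Let $c_1=\|\partial_1Q\|_{L^2}^2$. Define the pair potential $\mathcal P$ and the pair force $\F$ by
\begin{align*}
\mathcal P(|a|)=\frac1{2\alpha c_1}\int_{\R^d}Q^p(x)Q(x-a)\,dx,\qquad \F=-\mathcal P'.
\end{align*}
There is $c_\star=c_\star(d,\alpha,p)>0$ such that
\begin{align}\label{Fasym}
\mathcal P(r),\ \F(r),\ -\F'(r)\ =\ c_\star r^{-\frac{d-1}2}e^{-r}\bigl(1+O(r^{-1})\bigr)\qquad(r\to\infty).
\end{align}
For $\mathcal P$ and $\F$ this is \cite[Lemma 2.1(iii),(iv)]{CMYZ}. The statement for $\F'$ follows, because $(1-\Delta)(Q^p*Q)=Q^p*Q^p=O(Q^2)$ by \eqref{Qbounds}.

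\subsection{Soliton interactions}
Let $\sigma_0=1$ and $\sigma_1=\sigma_2=\sigma_3=-1$. For $z=(z_0,\dots,z_3)\in(\R^d)^4$ we set
\begin{gather*}
Q_k=\sigma_kQ(\cdot-z_k),\qquad \QS=\sum_kQ_k,\qquad G=f(\QS)-\sum_kf(Q_k),\\
r_{jk}=|z_j-z_k|,\qquad D=\min_{j\neq k}r_{jk},\qquad m=\F(D),\qquad V=-\sum_{j<k}\sigma_j\sigma_k\mathcal P(r_{jk}).
\end{gather*}
We always assume that $D$ is large. Then $|V|+|\nabla V|+|\nabla^2V|\lesssim m$ and
\begin{align}\label{gradV}
-\nabla_{z_k}V=-\sum_{j\neq k}\sigma_j\sigma_k\F(r_{jk})\frac{z_k-z_j}{r_{jk}},\qquad
0<\F(r_{jk})\lesssim m\,e^{-(r_{jk}-D)}.
\end{align}

The Gram matrix $\Gamma(z)$ of the $4d$ functions $\partial_lQ_k$ is close to $c_1I$. Hence we can define the \textit{exact force} $\Phi(z)=(\Phi_0,\dots,\Phi_3)\in(\R^d)^4$ by
\begin{align}\label{Phi}
\Bigl\langle G+2\alpha\sum_j\Phi_j\cdot\nabla Q_j,\nabla Q_k\Bigr\rangle=0\qquad(0\leq k\leq3).
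\end{align}
By uniqueness, $\Phi$ is invariant under translations of the configuration, and is equivariant under $O(d)$ and under permutations of $z_1,z_2,z_3$.

\begin{lemma}\label{interaction}
For large $D$ and $0\leq k\leq3$,
\begin{gather}
\|G\|_{L^2}+\bigl\|(f'(\QS)-f'(Q_k))\nabla Q_k\bigr\|_{L^2}\lesssim m,\label{int1}\\
|\Phi+\nabla V|+|\nabla(\Phi+\nabla V)|\lesssim m^{3/2}.\label{int2}
\end{gather}
\end{lemma}

\begin{proof}
Let $M_1(x)\geq M_2(x)$ be the two largest of the numbers $|Q_i(x)|$. By \eqref{Qbounds} we have $M_1M_2\lesssim m$, and every positive power of $M_1$ is integrable, uniformly in $z$. Expand $f$ and $f'$ around the largest $Q_i(x)$, using $|f''(v)|\lesssim|v|^{p-2}$. Whether or not this $i$ belongs to $\{j,k\}$, we get for $j\neq k$
\begin{align*}
|G|+|f'(\QS)-f'(Q_k)|\,|Q_k|&\lesssim M_1^{p-1}M_2,\\
|G-f'(Q_k)(\QS-Q_k)|\,|Q_k|&\lesssim M_1^{p-1}M_2^2,\\
|f'(\QS)-f'(Q_j)-f'(Q_k)|\,|Q_jQ_k|&\lesssim M_1^{p-1}M_2^2.
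\end{align*}
The first right side is $\lesssim mM_1^{p-2}$, which gives \eqref{int1}. The other two are $\lesssim m^{3/2}M_1^{p-2}$.

Since $\langle f'(Q_k)Q_j,\nabla Q_k\rangle=-\nabla_{z_k}\langle f(Q_k),Q_j\rangle$, we have
\begin{align*}
\langle G,\nabla Q_k\rangle-2\alpha c_1\nabla_{z_k}V=\langle G-f'(Q_k)(\QS-Q_k),\nabla Q_k\rangle.
\end{align*}
By the second pointwise bound this is $O(m^{3/2})$. By the third, so is its derivative in $z_j$ for $j\neq k$. By translation invariance, so is its derivative in $z_k$. Finally, $\Gamma-c_1I$ and $\nabla\Gamma$ are bounded by $C\int M_1M_2\lesssim m^{1/2}$. Solving \eqref{Phi} gives \eqref{int2}.
\end{proof}

\subsection{Basic properties of the dynamics}
From now on $\vec u$ is a $(1,3)$-sign solitary wave. We write
\begin{align*}
\ep=u-\QS,\qquad \eta=\partial_tu,\qquad n=\|(\ep,\eta)\|_{\mathcal H}.
\end{align*}
For large $t$ we choose the centers $z(t)$ so that $n\to0$, $D\to\infty$ and
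\begin{align}\label{orth}
\langle\eta+2\alpha\ep,\nabla Q_k\rangle=0\qquad(0\leq k\leq3).
\end{align}
This is the usual modulation, as in \cite[Lemma 3.2]{I2}. Near the centers of Definition \ref{def13}, the Jacobian in $z$ of the left side is $2\alpha c_1I+o(1)$. The implicit function theorem gives a solution, which is unique up to the labeling of $z_1,z_2,z_3$ among those with $n$ small and $D$ large. With continuous labels it is $C^1$, because $\partial_tu+2\alpha u$ is $C^1$ with values in $H^{-1}$.

\begin{proposition}\label{reduction}
We have $n\lesssim m$ and $\dot z=\Phi(z)+O(m^2)$.
\end{proposition}

\begin{proof}
Let $\mathcal L_z=-\Delta+1-f'(\QS)$. The Taylor remainder of $f(\QS+\ep)$ is $O(|\ep|^2+|\ep|^p)$, so the Sobolev inequality gives
\begin{align}\label{eqep}
\partial_t\ep=\eta+\sum_j\dot z_j\cdot\nabla Q_j,\qquad
\partial_t\eta=-2\alpha\eta-\mathcal L_z\ep+G+O_{H^{-1}}(n^2).
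\end{align}

\textit{Step 1: the centers.} By \eqref{int1}, $\|\mathcal L_z\nabla Q_k\|_{L^2}\lesssim m$. Differentiating \eqref{orth} and subtracting \eqref{Phi}, we find $\Gamma(\dot z-\Phi)=O(n(n+m+|\dot z|))$. Since $|\Phi|\lesssim m$ and $n\to0$,
\begin{align}\label{zdot}
|\dot z|\lesssim m+n^2,\qquad |\dot z-\Phi|\lesssim m^2+n^2.
\end{align}
It remains to prove $n\lesssim m$. Note that $m$ is locally Lipschitz, with $|\dot m|\lesssim m|\dot z|=o(m)$ almost everywhere.

\textit{Step 2: two functionals.} Put $Y_k=Y(\cdot-z_k)$. Take a partition of unity $\sum_{i=0}^4\chi_i^2=1$ with $|\nabla\chi_i|\lesssim D^{-1}$, where for $k\leq3$ the function $\chi_k$ equals $1$ on $B(z_k,D/4)$ and vanishes outside $B(z_k,D/2)$. Applying \eqref{coer} to each $\chi_k\ep$, $k\leq 3$, gives
\begin{align*}
\langle\mathcal L_z\ep,\ep\rangle\geq c\|\ep\|_{H^1}^2-C_0\sum_k\bigl(\langle\ep,Y_k\rangle^2+|\langle\ep,\nabla Q_k\rangle|^2\bigr).
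\end{align*}
Let $\tilde\ep=\ep-C_0\nu^{-2}\sum_k\langle\ep,Y_k\rangle Y_k$. We have $\mathcal L_zY_k=-\nu^2Y_k+o(1)$ in $L^2$, and $|\langle\ep,\nabla Q_k\rangle|\lesssim\|\eta\|_{L^2}$ by \eqref{orth}. Therefore $\langle\mathcal L_z\ep,\tilde\ep\rangle\geq cn^2-C\|\eta\|_{L^2}^2$.

Let $\mathcal E=E(\vec u)-E(\QS,0)$. As $-\Delta\QS+\QS-f(\QS)=-G$, Taylor's formula gives
\begin{align}\label{Eexp}
\mathcal E=\tfrac12\|\eta\|_{L^2}^2+\tfrac12\langle\mathcal L_z\ep,\ep\rangle+O(mn+n^3).
\end{align}
By \eqref{dissipation}, \eqref{int1}, \eqref{eqep} and \eqref{zdot},
\begin{align*}
\dot{\mathcal E}&=-2\alpha\|\eta\|_{L^2}^2+O(m^2+mn^2),\\
\frac d{dt}\langle\eta,\tilde\ep\rangle&=-\langle\mathcal L_z\ep,\tilde\ep\rangle+O\bigl(n(\|\eta\|_{L^2}+m+n^2)\bigr),\\
\frac d{dt}\|\ep\|_{L^2}^2&=O\bigl(n(\|\eta\|_{L^2}+m+n^2)\bigr).
\end{align*}
Fix a constant $C_1\geq\|f'(\QS)\|_{L^\infty}$, and then a large constant $K$. Set
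\begin{align*}
J_0=\langle\eta,\tilde\ep\rangle+K\mathcal E,\qquad J_1=J_0+\mathcal E+C_1\|\ep\|_{L^2}^2.
\end{align*}
Both satisfy $|J_i|\lesssim n^2+m^2$ and, by Young's inequality, $\dot J_i\leq-cn^2+Cm^2$. Hence $\dot J_i\leq-c|J_i|+Cm^2$.

\textit{Step 3: conclusion.} Since $\dot m=o(m)$, the ratio $h=J_i/m^2$ satisfies $\dot h\leq-c|h|+C$. So $h$ is bounded above. If $h<-2C/c$ at some large time, then $|h|$ grows exponentially afterwards. This is impossible because $|h|\lesssim m^{-2}=e^{o(t)}$. Thus $|J_0|+|J_1|\lesssim m^2$. On the other hand, \eqref{Eexp} gives $J_1-J_0\geq\frac14n^2-Cm^2$. Hence $n\lesssim m$.
\end{proof}

The rest of the proof is finite-dimensional.

\section{A rough equilateral-triangle decomposition}

For $k=1,2,3$ we put
\begin{align*}
\rho_k=|z_k-z_0|,\qquad \theta_k=\frac{z_k-z_0}{\rho_k},\qquad w=\theta_1+\theta_2+\theta_3.
\end{align*}
This section proves the following.

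\begin{proposition}\label{rough}
As $t\to\infty$ we have $m\sim t^{-1}$, $\rho_k/s\to1$ and $w\to0$. Consequently $\theta_j\cdot\theta_k\to-\frac12$ and $r_{jk}/s\to\sqrt3$ for $1\leq j<k\leq3$.
\end{proposition}

\subsection{Estimates for $D$}

\begin{lemma}\label{nocancel}
Every configuration with $D$ large satisfies $|\nabla V|\sim m$.
\end{lemma}

\begin{proof}
Only the lower bound needs proof. Suppose that $D\to\infty$ and $|\nabla V|/m\to0$ along a sequence of configurations. We may assume that each $\F(r_{jk})/m$ converges. Join $j$ to $k$ if the limit is positive; then $r_{jk}=D+O(1)$ by \eqref{gradV}. At least one pair is joined. Let $I$ be a connected component containing such a pair. After translating and passing to a subsequence, $z_k/D\to a_k$ for $k\in I$. These points have mutual distances at least $1$, with equality for joined pairs.

Let $a_k$ be an endpoint of a diameter of $\{a_j\}_{j\in I}$. Consider the distinct unit vectors $a_j-a_k$, with $j$ joined to $k$. They are linearly dependent, because $\nabla_{z_k}V/m\to0$. No two are opposite, since an endpoint of a diameter is not the midpoint of two other points. So there are three of them. Then the diameter equals $1$, and the $a_j$ form a regular tetrahedron. But the three edges at a vertex of a regular tetrahedron are linearly independent, a contradiction.
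\end{proof}

\begin{lemma}\label{size}
We have $V\sim m\sim t^{-1}$, $D=s+O(\log s)$ and $|z|\lesssim s$.
\end{lemma}

\begin{proof}
By Proposition \ref{reduction} and \eqref{int2}, $\dot z=-\nabla V+O(m^{3/2})$. Hence $|\dot m|\lesssim m^2$, and $-\dot V\sim m^2$ by Lemma \ref{nocancel}. As $m$ and $V$ tend to zero,
\begin{align*}
m(t)\lesssim\int_t^\infty m^2\sim V(t)\lesssim m(t).
\end{align*}
Therefore $\frac d{dt}V^{-1}\sim1$ and $m\sim V\sim t^{-1}$. The other claims follow from \eqref{Fasym} and $|\dot z|\lesssim t^{-1}$.
\end{proof}

In particular,
\begin{align}\label{flow}
z'=-t\nabla V+O(t^{-1/2}),\qquad |z'|\lesssim1.
\end{align}

\subsection{A Lyapunov function in self-similar variables}

\begin{definition}
We call $a=(a_0,\dots,a_3)\in(\R^d)^4$ \textit{balanced} if $|a_j-a_k|\geq1$ for $j\neq k$ and
\begin{align}\label{balance}
a_k=\sum_{j\neq k}\lambda_{jk}(a_k-a_j)\qquad(0\leq k\leq3),
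\end{align}
for some numbers $\lambda_{jk}=\lambda_{kj}$ such that $\sigma_j\sigma_k\lambda_{jk}\leq0$, and $\lambda_{jk}=0$ whenever $|a_j-a_k|>1$.
\end{definition}

\begin{lemma}\label{limit}
Every limit point of the bounded function $y=z/s$ as $s\to\infty$ is balanced.
\end{lemma}

\begin{proof}
Let $v=tV$, which is bounded. By \eqref{flow},
\begin{align*}
|z'|^2=v-v'+O(t^{-1/2}).
\end{align*}
For $r\geq D$, \eqref{Fasym} gives $r\F(r)-D\mathcal P(r)=(r-D+O(1))\mathcal P(r)=O(m)$. Hence $-z\cdot\nabla V=DV+O(m)$, and so
\begin{align*}
y\cdot z'=v+O(s^{-1}\log s).
\end{align*}
Since $sy'=z'-y$, these two identities yield
\begin{align*}
s^2|y'|^2=\bigl(|z'|^2-y\cdot z'\bigr)-y\cdot(z'-y)=-v'-s\,y\cdot y'+O(s^{-1}\log s).
\end{align*}
Dividing by $s$, we obtain
\begin{align}\label{lyap}
\Bigl(\frac{|y|^2}2+\frac vs\Bigr)'=-s|y'|^2+O\Bigl(\frac{\log s}{s^2}\Bigr).
\end{align}
Thus $\int^\infty s|y'|^2\,ds<\infty$.

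Suppose that $y(s_i)\to a$ with $s_i\to\infty$. By the Cauchy-Schwarz inequality, $\int_{s_i}^{2s_i}|y'|\,ds\to0$. So there are $\tilde s_i\in[s_i,2s_i]$ along which $y\to a$ and $sy'\to0$, and therefore $z'\to a$. Along a subsequence, the bounded numbers $-\sigma_j\sigma_kt\F(r_{jk})$ converge to limits $\lambda_{jk}$. Since $D/s\to1$, we have $|a_j-a_k|\geq1$, and \eqref{gradV} shows that $\lambda_{jk}=0$ if $|a_j-a_k|>1$. Passing to the limit in \eqref{flow} gives \eqref{balance}.
\end{proof}

\subsection{Balanced configurations}

\begin{lemma}\label{classify}
If $a$ is balanced, then the vectors $X_k=a_k-a_0$, $k=1,2,3$, form an equilateral triple.
\end{lemma}

\begin{proof}
Summing \eqref{balance} gives $\sum_ka_k=0$, so that $a_k=\frac14\sum_j(a_k-a_j)$. With $\gamma_{jk}=\frac14-\lambda_{jk}$, the equations for $k=1,2,3$ become
\begin{align}\label{stress}
\gamma_{0k}X_k+\sum_{j\in\{1,2,3\}\setminus\{k\}}\gamma_{jk}(X_k-X_j)=0,\qquad \gamma_{12},\gamma_{13},\gamma_{23}\geq\tfrac14.
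\end{align}
Choose $k$ with $|X_k|$ maximal. Then $X_k\cdot(X_k-X_j)>0$ for $j\neq k$, so \eqref{stress} forces $\gamma_{0k}<0$. Hence $\lambda_{0k}\neq0$ and $|X_k|=1$. By maximality, $X_1,X_2,X_3$ are all unit vectors.

Relabel so that $\gamma_{12}\geq\gamma_{13},\gamma_{23}$, and suppose that $\gamma_{12}>\frac14$. Then $|X_1-X_2|=1$, that is, $X_1\cdot X_2=\frac12$. Take the scalar product of \eqref{stress} for $k=1$ with $X_2-\frac12X_1$, and for $k=2$ with $X_1-\frac12X_2$. This gives
\begin{align*}
X_3\cdot\bigl(X_2-\tfrac12X_1\bigr)=-\frac{3\gamma_{12}}{4\gamma_{13}}\leq-\frac34,\qquad
X_3\cdot\bigl(X_1-\tfrac12X_2\bigr)=-\frac{3\gamma_{12}}{4\gamma_{23}}\leq-\frac34.
\end{align*}
Adding, we get $X_3\cdot(X_1+X_2)\leq-3$, which is impossible for unit vectors.

Hence $\gamma_{12}=\gamma_{13}=\gamma_{23}=\frac14$. Now \eqref{stress} says that $X_1+X_2+X_3$ is a multiple of each $X_k$. Three distinct unit vectors cannot all be parallel, so the sum is zero.
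\end{proof}

Lemmas \ref{size}, \ref{limit} and \ref{classify} prove Proposition \ref{rough}.

\section{A sharp equilateral-triangle decomposition}

In this section $j,k\in\{1,2,3\}$. We set
\begin{gather*}
b_k=t\F(\rho_k),\qquad N=\sum_kb_k\theta_k,\qquad \bar\rho=\frac13\sum_k\rho_k,\\
\xi=(\rho_k-\bar\rho)_k\in\R^3,\qquad A=|\xi|+|w|.
\end{gather*}
Thus $\sum_k\xi_k=0$, and $A$ measures the asymmetry of the configuration.

\subsection{Convergence of the radial forces}

\begin{lemma}\label{radial}
We have $\xi\to0$ and $b_k\to1$.
\end{lemma}

\begin{proof}
By Proposition \ref{rough}, $\max_kb_k=tm\sim1$ and $t\F(r_{jk})=t^{1-\sqrt3+o(1)}$. So \eqref{flow} gives
\begin{align}\label{rho}
\rho_k'=b_k+N\cdot\theta_k+O(t^{-1/2})=\tfrac52b_k-\tfrac12(b_1+b_2+b_3)+o(1).
\end{align}
Therefore
\begin{align*}
\xi\cdot\xi'=\frac56\sum_{j<k}(\rho_j-\rho_k)(b_j-b_k)+o(|\xi|)\leq-c|\xi|\min(|\xi|,1)+o(|\xi|).
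\end{align*}
For the inequality, note that every term of the sum is nonpositive. Keep the one with the smallest and the largest radius, and use $\F'/\F\leq-\frac12$. It follows that $\xi\to0$. Then $b_j/b_k\to1$, and \eqref{rho} reads $\dot\rho_k=(1+o(1))\F(\rho_k)$. By \eqref{Fasym}, $\frac d{dt}\F(\rho_k)^{-1}\to1$, and hence $b_k\to1$.
\end{proof}

\subsection{Sharp estimates for lengths and angles}
We write $\Err$ for any quantity of size $o(A)+O(t^{-1})$.

\begin{lemma}\label{sym}
There is a scalar function $\psi\to0$, independent of $k$, such that
\begin{align*}
z_0'=-N+\Err,\qquad z_k'=(b_k+\psi)\theta_k+\Err.
\end{align*}
\end{lemma}

\begin{proof}
Let $V_0=\sum_k\mathcal P(|z_k-z_0|)$ and $\Psi=\Phi+\nabla V_0$. Proposition \ref{reduction} gives
\begin{align*}
z_0'=-N+t\Psi_0(z)+O(t^{-1}),\qquad z_k'=b_k\theta_k+t\Psi_k(z)+O(t^{-1}).
\end{align*}
We compare $z$ with an exactly symmetric configuration. Since $|\theta_1+\theta_2|=1+O(|w|)$, the angle between $\theta_1$ and $\theta_2$ is $\frac{2\pi}3+O(|w|)$. Correcting this angle within their plane, we find an equilateral triple with $|\theta_k^*-\theta_k|\lesssim|w|$. Put $z_0^*=z_0$ and $z_k^*=z_0+\bar\rho\,\theta_k^*$. Then $|z-z^*|\lesssim sA=o(s)$.

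On the segment from $z$ to $z^*$ we thus have $D=(1+o(1))s$ and $r_{jk}=(\sqrt3+o(1))s$. By \eqref{int2} and $\sqrt3>\frac32$, it follows that $|\Psi|+|\nabla\Psi|\leq t^{-3/2+o(1)}$ there. Hence
\begin{align*}
t\Psi(z)=t\Psi(z^*)+o(A),\qquad t\Psi(z^*)\to0.
\end{align*}
The field $\Psi$ has the same symmetries as $\Phi$. The orthogonal map $x\mapsto2(x\cdot\theta_k^*)\theta_k^*-x$ fixes exactly the line $\R\theta_k^*$ and exchanges the other two vectors of the triple. Using these three maps, we get $\Psi_0(z^*)=0$ and $t\Psi_k(z^*)=\psi\theta_k^*$ with a common $\psi$. Finally, $\psi\theta_k^*=\psi\theta_k+o(A)$.
\end{proof}

\begin{proposition}\label{sharp}
We have $A\lesssim t^{-1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{sym},
\begin{align}\label{polar}
\rho_k'=b_k+\psi+N\cdot\theta_k+\Err,\qquad \rho_k\theta_k'=N-(N\cdot\theta_k)\theta_k+\Err.
\end{align}
Let $b=t\F(\bar\rho)$. By Lemma \ref{radial} and \eqref{Fasym}, $b\to1$ and $b_k=b-\xi_k+o(A)$. Define $\zeta\in\R^3$ by $\zeta_k=w\cdot\theta_k$. Since $\theta_j\cdot\theta_k\to-\frac12$ for $j\neq k$, we have
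\begin{align}\label{N}
N=w-\sum_j\xi_j\theta_j+o(A),\qquad N\cdot\theta_k=\zeta_k-\tfrac32\xi_k+o(A).
\end{align}
The Gram matrix of the $\theta_k$ converges to a matrix with eigenvalues $\frac32,\frac32,0$, so $|\zeta|^2\leq(\frac32+o(1))|w|^2$. We insert \eqref{N} into \eqref{polar} and use $\rho_k/s\to1$. The common term $b+\psi$ drops out because $\sum_k\xi_k=0$, and we obtain
\begin{align}
\xi\cdot\xi'&=-\tfrac52|\xi|^2+\xi\cdot\zeta+A\,\Err,\label{xi}\\
s\,w\cdot w'&=3|w|^2-|\zeta|^2-\tfrac32\xi\cdot\zeta+A\,\Err.\label{w}
\end{align}

Consider
\begin{align*}
H=|w|^2-\frac{|\xi|^2}s.
\end{align*}
Subtract \eqref{xi} from \eqref{w} and use $\frac52\xi\cdot\zeta\leq\frac56|\zeta|^2+\frac{15}8|\xi|^2$. This gives
\begin{align*}
\frac s2H'&\geq3|w|^2-|\zeta|^2-\frac52\xi\cdot\zeta+\frac52|\xi|^2+A\,\Err\\
&\geq\frac14|w|^2+\frac58|\xi|^2+A\,\Err\ \geq\ -Ce^{-2s}.
\end{align*}
Since $H\to0$, integration from $s$ to $\infty$ yields $H\leq Ce^{-2s}$. Thus
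\begin{align*}
|w|\leq s^{-1/2}|\xi|+Ce^{-s}.
\end{align*}
Now \eqref{xi} gives $(|\xi|^2)'\leq-4|\xi|^2+Ce^{-2s}$. Hence $|\xi|\lesssim e^{-s}$, and then $|w|\lesssim e^{-s}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{sharp} and \eqref{N}, both $N$ and $\Err$ are $O(e^{-s})$. Lemma \ref{sym} and \eqref{polar} then give $|z_0'|+|\theta_k'|\lesssim e^{-s}$. So there are $z_\infty\in\R^d$ and unit vectors $\omega_k$ with
\begin{align}\label{conv}
|z_0(t)-z_\infty|+|\theta_k(t)-\omega_k|\lesssim t^{-1}.
\end{align}
As $w\to0$, the $\omega_k$ form an equilateral triple. Moreover $n\lesssim m\sim t^{-1}$, and
\begin{align*}
\|Q(\cdot-z_0)-Q(\cdot-z_\infty)\|_{H^1}\lesssim|z_0-z_\infty|\lesssim t^{-1}.
\end{align*}
This proves \eqref{main1} for large $t$.

Next, \eqref{rho} now reads $\dot\rho_k=(1+O(t^{-1/2}))\F(\rho_k)$. By \eqref{Fasym}, $\frac d{dt}\F(\rho_k)^{-1}=1+O(1/\log t)$, and so $t\F(\rho_k)=1+O(1/\log t)$. Taking logarithms,
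\begin{align*}
\rho_k+\frac{d-1}2\log\rho_k=\log t+\log c_\star+O\Bigl(\frac1{\log t}\Bigr).
\end{align*}
In particular $\rho_k=\log t+O(\log\log t)$. Substituting this into $\log\rho_k$ gives
\begin{align*}
\rho_k=\log t-\frac{d-1}2\log\log t+\log c_\star+O\Bigl(\frac{\log\log t}{\log t}\Bigr).
\end{align*}
Since $z_k=z_0+\rho_k\theta_k$, this and \eqref{conv} prove \eqref{main2} for large $t$, with $c_0=\log c_\star$.

On the remaining bounded interval $(2,T]$ we define $z_k(t)$ to be the main term in \eqref{main2}, and on $[0,2]$ we define it arbitrarily. The left side of \eqref{main1} is bounded on $(2,T]$, so both estimates hold for all $t>2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS} N. Burq, G. Raugel and W. Schlag, \textit{Long time dynamics for damped Klein-Gordon equations}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 1447--1498.

\bibitem{CD} R. C\^ote and H. Du, \textit{Construction of multi solitary waves with symmetry for the nonlinear damped Klein-Gordon equation}, arXiv:2411.11703.

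\bibitem{CMY} R. C\^ote, Y. Martel and X. Yuan, \textit{Long-time asymptotics of the one-dimensional damped nonlinear Klein-Gordon equation}, Arch. Ration. Mech. Anal. \textbf{239} (2021), 1837--1874.

\bibitem{CMYZ} R. C\^ote, Y. Martel, X. Yuan and L. Zhao, \textit{Description and classification of 2-solitary waves for nonlinear damped Klein-Gordon equations}, Comm. Math. Phys. \textbf{388} (2021), 1557--1601; arXiv:1908.09527.

\bibitem{CM} R. C\^ote and C. Mu\~noz, \textit{Multi-solitons for nonlinear Klein-Gordon equations}, Forum Math. Sigma \textbf{2} (2014), e15.

\bibitem{F} E. Feireisl, \textit{Finite energy travelling waves for nonlinear damped wave equations}, Quart. Appl. Math. \textbf{56} (1998), 55--70.

\bibitem{GK} Y. Giga and R. V. Kohn, \textit{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 297--319.

\bibitem{I2} K. Ishizuka, \textit{Long-time asymptotics of 3-solitary waves for the damped nonlinear Klein-Gordon equation}, arXiv:2503.14889.

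\bibitem{I3} K. Ishizuka, \textit{Long-time asymptotics of (1,3)-sign solitary waves for the damped nonlinear Klein-Gordon equation}, arXiv:2602.01205.

\bibitem{I4} K. Ishizuka, \textit{Classification and long-time asymptotics of $(2,2)$-sign solitons for the damped nonlinear Klein-Gordon equation}, arXiv:2609.13207.

\bibitem{I5} K. Ishizuka, \textit{Nonexistence of $(1,6)$-sign soliton solutions for the damped nonlinear Klein-Gordon equation in 2D}, arXiv:2611.26635.

\bibitem{K} M. K. Kwong, \textit{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{LL} K. Lyu and J. Li, \textit{Gradient descent maximizes the margin of homogeneous neural networks}, ICLR 2020; arXiv:1906.05890.

\end{thebibliography}

\end{document}
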